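\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hspace*{\fill}\rule{3mm}{3mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The set where the Hopf maximum principle fails for elliptic equations with non-Lipschitz nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of
$$-\Delta u=\lambda u^\beta-u^\alpha,\qquad 0<\alpha<\beta<1,$$
which vanish on the connected analytic boundary of a bounded domain in $\R^n$, $n\ge2$. We prove that a positive solution obeys the Hopf boundary maximum principle outside a set of finite $(n-2)$-dimensional measure, unless it is a radial solution in a ball. The dimension $n-2$ is attained. This follows from a local structure theorem for the set where a free boundary meets an analytic fixed boundary, which also covers the classical obstacle problem.
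\end{abstract}

\section{Introduction}

For a bounded domain $\Omega\subset\R^n$, $n\ge2$, we are concerned with the problem
\begin{equation}\label{P}
\left\{\begin{array}{l}
-\Delta u=\lambda u^\beta-u^\alpha,\quad u\ge0\quad\mbox{in }\Omega,\\[1mm]
u=0\quad\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\lambda>0$ and $0<\alpha<\beta<1$. The absorption term is not Lipschitz at zero, so the Hopf inequality $\partial u/\partial\nu<0$ is not guaranteed.

Il'yasov and Egorov \cite{IE} asked whether this inequality holds for (\ref{P}) when $n>1$, and studied solutions with $\partial u/\partial\nu=0$ on all of $\partial\Omega$. Such solutions are well understood. They consist of radial bumps supported in balls \cite{KKL,SZ}, and the bumps exist for all $n,\alpha,\beta$ \cite{GST}. At the other extreme, for large $\lambda$ there is a positive solution which satisfies the Hopf inequality everywhere \cite{HMV}. Bobkov, Dr\'abek and Il'yasov \cite{BDI} took up the intermediate case, in which it fails on a part of the boundary. We address the general question: {\it on which part of the boundary can the Hopf principle fail, and how does a solution pass from one regime to the other?}

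The boundary $S=\partial\Omega$ splits into the sets
$$
S_+=\{y\in S:\nabla u(y)\ne0\},\qquad S_0=S\setminus\overline{\{u>0\}},\qquad \Gamma=S\setminus(S_+\cup S_0).
$$
The first two are open in $S$. The Hopf inequality holds on $S_+$, and $u$ vanishes identically near $S_0$. We call the points of $\Gamma$ {\it contact points}. For a positive solution, $\Gamma$ is exactly the set where the Hopf principle fails.

\begin{thm}\label{T1}
Let $\partial\Omega$ be connected and real analytic, and let $u\in H^1_0(\Omega)$ be a weak solution of (\ref{P}). Then either $\Omega$ is a ball, $u$ is positive and radial and $\Gamma=\partial\Omega$, or
$$\mathcal H^{n-2}(\Gamma)<\infty .$$
In the second case $\Gamma$ is finite if $n=2$.

Moreover, for all $n,\alpha,\beta$ and all large $\lambda$, there are an ellipsoid $\Omega$, which is not a ball, and a positive solution of (\ref{P}) with $\mathcal H^{n-2}(\Gamma)>0$.
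\end{thm}

The main assertion is a consequence of a local result. Let $S$ now be a connected, relatively open part of $\partial\Omega$ which is a real analytic hypersurface, with $\Omega$ locally on one side. Let $u\in C(\Omega\cup S)$ be a distributional solution of
\begin{equation}\label{L}
\Delta u=q(x)f(u),\quad u\ge0\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }S.
\end{equation}
Here $q$ is positive and analytic in a neighborhood of $\Omega\cup S$, $f(0)=0$, $f(s)=s^\alpha-\lambda s^\beta$ for $s>0$, and
$$
\mbox{either}\quad 0<\alpha<1,\ \ \beta>\alpha,\ \ \lambda\in\R,\qquad\mbox{or}\quad\alpha=\lambda=0 .
$$
For $\lambda=0$ this is the Alt--Phillips problem \cite{AP}, and for $\alpha=\lambda=0$ it is the classical obstacle problem. Define $S_+$, $S_0$, $\Gamma$ as before and put
$$
k=\frac2{1-\alpha},\qquad c_*=\big(k(k-1)\big)^{-1/(1-\alpha)} .
$$
Near a point of $S$ we use Fermi coordinates $x=(x',t)$, where $t$ is the distance to $S$ in the metric $q\,|dx|^2$. Locally, (\ref{L}) has a solution $U=c_*t^k(1+o(1))$, which we call the {\it flat solution} (Lemma \ref{flat}).

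\begin{thm}\label{T2}
Let $u$ solve (\ref{L}) and suppose that $\Gamma\ne S$.
\begin{itemize}
\item[\rm(i)] Every $y\in\Gamma$ has a finite order: there is an integer $m\ge1$ such that
$$\sup_{B_r(y)\cap\Omega}|u-U|=r^{k-1+m+o(1)}\quad\mbox{as }r\to0 .$$
The functions $(u-U)(y+rx)$, normalized in $L^2$ of the unit half-ball, converge as $r\to0$ to $t^{k-1}p_y(x)$, where $p_y\neq0$ is a homogeneous polynomial of degree $m$.
\item[\rm(ii)] Every compact subset of $\Gamma$ can be covered by $Cr^{2-n}$ balls of radius $r$, with $C$ independent of $r\in(0,1)$. Furthermore, $\Gamma$ lies in countably many Lipschitz manifolds of dimension $n-2$.
\item[\rm(iii)] The points of order one form an open subset of $\Gamma$. Near each of them, $\Gamma$ is an $(n-2)$-dimensional manifold of class $C^{1,\theta}$ for every $\theta<1$, with $S_+$ on one side and $S_0$ on the other.
\end{itemize}
\end{thm}

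It was known that the free boundary meets the fixed one tangentially. For $\alpha=0$ see Shahgholian and Uraltseva \cite{SU}, and for $0<\alpha<1$, $\lambda=0$ and flat $S$ see Wang and Yu \cite{WY}. Tangency does not restrict the size of $\Gamma$, and we know of no earlier bound for it when $\alpha>0$ or $n\ge3$. The closest result concerns a different equation. For the one-phase Bernoulli problem with analytic fixed boundary, Ferreri, Spolaor and Velichkov \cite{FSV} showed that the boundary branching set has Hausdorff dimension at most $n-2$, and is locally finite if $n=2$.

As in \cite{FSV}, we compare $u$ with a solution of Cauchy--Kovalevskaya type by means of a frequency function; see also \cite{GL,FS}. The difficulty here is that $u-U$ solves an equation with a potential of the critical size $t^{-2}$. This potential is irregular in a layer along $S$ whose width depends on the solution. We bound the contribution of the layer by a power of the size of $u-U$ (Lemma \ref{layer}). An unbounded frequency then forces $u-U$ to vanish in a whole half-ball. The covering argument for (ii) follows the scheme of Naber and Valtorta \cite{NV}. For (iii) we propagate almost positivity from scale to scale, an idea used by De Silva and Savin \cite{DS} for the boundary Harnack principle.

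\medskip
{\bf Remark 1.1.} Analyticity cannot be replaced by $C^\infty$ smoothness. Let $u$ be a radial bump supported in a ball $\overline B$. Any closed subset of $\partial B$ equals $\partial B\cap\partial\Omega$ for some smooth convex $\Omega\supset B$, and it is then the set $\Gamma$. Connectedness is needed too, by the example of an annulus in \cite{BDI}.

{\bf Remark 1.2.} Theorem \ref{T1} is a symmetry result for a partially overdetermined problem, in the sense of \cite{FG}. The extra condition $\partial u/\partial\nu=0$ is required of a positive solution only on a set of infinite $\mathcal H^{n-2}$ measure. In the plane, any infinite set is enough.

\medskip
Section 2 identifies the blow-up of $u$ at contact points, and Section 3 shows that $u-U$ vanishes there to finite order. The linearized problem is treated in Section 4 and the order of contact in Section 5. The theorems are proved in Section 6. The flat solution is constructed in the Appendix.

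\section{Blow-up at the contact points}

Let $u$ solve (\ref{L}). Then $u\in W^{2,p}_{loc}(\Omega\cup S)$ for all $p<\infty$, and $u$ is smooth in $\{u>0\}$. Fix $y_0\in S$ and write $B_r^+=B_r\cap\{t>0\}$. In Fermi coordinates centered at $y_0$ the problem reads
\begin{equation}\label{eq}
\dv(A\nabla u)=Jf(u)\quad\mbox{in }B_{\rho_0}^+,\qquad u=0\quad\mbox{on }\{t=0\},
\end{equation}
where the symmetric matrix $A$ and the function $J$ are analytic and positive. After a linear change of $x'$ and division by a constant,
\begin{equation}\label{str}
Ae_n=Je_n,\qquad A(0)=\mathrm{Id},\qquad J(0)=1 .
\end{equation}
We take $\rho_0$ small. By Lemma \ref{flat}, (\ref{eq}) has a solution $U$ with bounded second derivatives such that, for some $\sigma\in(0,1]$,
\begin{equation}\label{U}
U=c_*t^k(1+w),\qquad |w|+|\nabla_{x'}w|+t|\partial_tw|\le Ct^\sigma\le\tfrac12 .
\end{equation}
We may also assume that $u,U\le s_0$, where $f'\ge0$ and $\frac12s^\alpha\le f(s)\le2s^\alpha$ on $(0,s_0]$.

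Put $S'=\{t=0,\ |x'|\le\rho_0/2\}$ and $\Gamma'=\Gamma\cap\{|x'|\le\rho_0/4\}$. For $y\in S'$ let $T_y=(A(y)/J(y))^{1/2}$; we may assume $|T_y-\mathrm{Id}|\le1/10$. The substitution $x\mapsto y+T_yx$ does not change $t$. After division by $J(y)$ it preserves the form of (\ref{eq})--(\ref{U}). We call the new variables the {\it coordinates at $y$}. Unless stated otherwise, constants do not depend on $y$. Radii are always small enough to stay in the chart.

For flat $S$, $q=1$ and $\lambda=0$, the results of this section are essentially those of \cite{SU,WY}. We include short proofs.

\begin{lem}\label{growth}
{\rm(a)} There are $c,r_0>0$, depending only on $n$, $f$ and a local lower bound for $q$, such that $\sup_{B_r(z)\cap\Omega}u\ge cr^k$ whenever $z\in\overline{\{u>0\}}$, $r\le r_0$ and $\overline{B_r(z)}\cap\partial\Omega\subset S$.

{\rm(b)} In the coordinates at $y\in\Gamma'$ we have $\sup_{B_r^+}u\le Cr^k$.
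\end{lem}
\begin{pf}
(a) We use the original variables and may assume $u(z)>0$. For small $c$ the function $w=c|x-z|^k$ satisfies $\Delta w\le qf(w)$ a.e.\ in $B_{r_0}(z)$. If $u\le cr^k$ in $B_r(z)\cap\Omega$, comparison gives $u\le w$ there. Hence $u(z)=0$, a contradiction.

(b) Let $M(r)=r^{-k}\sup_{B_r^+}u$. Solve $\dv(A\nabla w)=0$ in $B_r^+$ with $w=u$ on the boundary. By (\ref{str}), $\dv(A\nabla(2rt-t^2))\le-1$ for small $r$. Hence $0\le w-u\le C(M(r)r^k)^\alpha rt$. Since $\nabla u(0)=0$ and $k\alpha=k-2$, we get $\partial_tw(0)\le CM(r)^\alpha r^{k-1}$. The Carleson estimate and the Hopf lemma for $w\ge0$ give $\sup_{B^+_{r/2}}w\le Cr\,\partial_tw(0)$. Thus $M(r/2)\le CM(r)^\alpha$, and $M$ is bounded because $\alpha<1$.
\end{pf}

Limits of the rescalings $r^{-k}u(rx)$ solve
\begin{equation}\label{half}
\Delta u=u^\alpha\chi_{\{u>0\}},\quad u\ge0\quad\mbox{in }\{t>0\},\qquad u=0\quad\mbox{on }\{t=0\}.
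\end{equation}

\begin{prop}\label{class}
If $u$ solves (\ref{half}) and $cR^k\le\sup_{B_R^+}u\le CR^k$ for all $R>0$, then $u=c_*t^k$.
\end{prop}
\begin{pf}
Suppose first that $u$ is homogeneous of degree $k$. For $s>0$ the function $(u(x',t)-u(x',2s-t))_+$ is subharmonic in the strip $0<t<s$, vanishes on its boundary and grows polynomially. It is therefore zero, and so $\phi:=\partial_tu\ge0$.

Let $O$ be a component of $\{u>0\}$; it is a cone. Moving down from a point of $O$ until $u$ vanishes, we see that $\phi\not\equiv0$ in $O$. Since $\Delta\phi=\alpha u^{\alpha-1}\phi$, we have $\phi>0$ in $O$. Let $\psi=\pm\partial_iu$ with $i<n$. Then $\psi=0$ on $\partial O$. On $O'=O\cap\partial B_1$ both $\phi$ and $\psi$ solve
$$
\Delta_{\partial B_1}w=bw,\qquad b=\alpha u^{\alpha-1}-(k-1)(k+n-3)\ge-C .
$$
For $\delta>0$ the function $\eta=(\psi-\delta)_+$ has compact support in $O'$. Testing the two equations with $\eta^2/\phi$ and $\eta$ respectively, we find
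$$
\int_{O'}\phi^2|\nabla(\eta/\phi)|^2=\int_{O'}(|\nabla\eta|^2+b\eta^2)=-\delta\int_{O'}b\eta\le C\delta .
$$
Letting $\delta\to0$ shows that $\psi_+/\phi$ is constant. Hence $\nabla u=\phi\,\xi$ in $O$ for a constant vector $\xi$ with $\xi_n=1$. Euler's identity gives $ku=\phi\,\xi\cdot x$, so $\xi\cdot x>0$ and $u=c(\xi\cdot x)^k$ in $O$. As $u=0$ on $\partial O$, we get $O=\{\xi\cdot x>0\}$. This forces $\xi=e_n$, and the equation gives $c=c_*$.

In general we use the Weiss energy \cite{W} (see \cite[Lemma 2.5]{WY})
$$
W(r)=r^{2-n-2k}\int_{B_r^+}\Big(|\nabla u|^2+\frac{2u^{1+\alpha}}{1+\alpha}\Big)-kr^{1-n-2k}\int_{\partial B_r^+}u^2 .
$$
It satisfies $W'(r)=2r^{-n-2k}\int_{\partial B_r^+}(x\cdot\nabla u-ku)^2$. So the $C^1_{loc}$ limits of $r^{-k}u(rx)$ as $r\to0$ and as $r\to\infty$ are homogeneous. They are nonzero, hence equal to $c_*t^k$. Thus $W$ is constant and $u$ is homogeneous.
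\end{pf}

Lemma \ref{growth}, Proposition \ref{class} and compactness give the following.

\begin{cor}\label{small}
In the coordinates at $y$, we have $r^{-k}\sup_{B_r^+}|u-U|\to0$ as $r\to0$, uniformly in $y\in\Gamma'$.
\end{cor}

\section{The frequency function}

Put $v=u-U$, $\omega=\min\{1,|v|/t^k\}$ and $\kappa=(k-1)(k-2)=\alpha c_*^{\alpha-1}$. Then
\begin{equation}\label{V}
\dv(A\nabla v)=JVv,\qquad V\ge0,\qquad |t^2V-\kappa|\le C(t^\sigma+\omega),
\end{equation}
where $V=(f(u)-f(U))/(u-U)$, and $V=f'(U)$ if $u=U$. Indeed, $V\le2f(U)/U$ if $u\le U/2$, and $V\le\sup_{[U/2,s_0]}f'$ otherwise. So $V\le Ct^{-2}$ everywhere. This gives the last bound in (\ref{V}) where $|v|>U/2$, and Taylor's formula gives it elsewhere.

Since $V$ is locally bounded in $\{t>0\}$, the classical unique continuation theorem applies. Either $v\equiv0$ in $B_{\rho_0}^+$, or
\begin{equation}\label{nz}
v\mbox{ does not vanish identically on any open subset of }B_{\rho_0}^+ .
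\end{equation}
{\it We assume (\ref{nz}) in Sections 3--5.}

By (\ref{V}), $|v|$ is a subsolution for $\dv(A\nabla\cdot)$ which vanishes on $\{t=0\}$. Hence $v$ satisfies the Caccioppoli inequality and the local maximum principle. In half-balls centered on $\{t=0\}$ we also have, for $\rho<1$,
\begin{equation}\label{lip}
|v|\le C_\rho\,\frac tr\Big(r^{-n}\int_{B_r^+}v^2\Big)^{1/2}\quad\mbox{in }B_{\rho r}^+ .
\end{equation}

We work in the coordinates at $y\in\Gamma'$. Let $\mu=Ax\cdot x/|x|^2$ and $Z=Ax/\mu$, and write $Zw=Z\cdot\nabla w$. The field $Z$ is Lipschitz, and by (\ref{str}), (\ref{U})
$$
Z\cdot x=|x|^2,\qquad DZ=\mathrm{Id}+O(|x|),\qquad Z_n=(1+O(|x|))\,t,\qquad ZU=(k+O(|x|^\sigma))\,U .
$$
With $F(s)=\int_0^sf$ and $\zeta=(1-|x|^2/r^2)_+$, put
$$
g=JVv,\qquad G=J\big(F(u)-F(U)-f(U)v\big),\qquad Q=A\nabla v\cdot\nabla v+2G .
$$
Convexity of $F$ gives $0\le G\le vg$. Integrating over $B_r^+$, we define the following functions of $r$:
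$$
H=\frac4{r^2}\int\zeta\mu v^2,\qquad I=\frac4{r^2}\int\zeta\mu\,vZv,\qquad K=\frac4{r^2}\int\zeta\mu(Zv)^2,
$$
$$
E=\int\zeta^2Q,\qquad R=\int\zeta^2\omega\frac{v^2}{t^2},\qquad N=\frac EH,\qquad h=(r^{2-n-2k}H)^{1/2}.
$$
By (\ref{nz}), $E$ and $H$ are positive. By Corollary \ref{small}, $h(r)\to0$ as $r\to0$. Since $\partial_t\zeta\le0$, integration by parts in $t$ gives the Hardy inequalities
\begin{equation}\label{hardy}
\int\zeta^j\frac{v^2}{t^2}\le4\int\zeta^j|\nabla v|^2,\qquad j=1,2 .
\end{equation}

\begin{lem}\label{ident}
We have $E/2\le I\le CE$, $I=E+O(R)$ and
$$
rH'=(n-2+O(r))H+2I,\qquad rE'=(n-2+O(r^\sigma))E+2K+O(R).
$$
\end{lem}
\begin{pf}
We first check the pointwise bounds
\begin{equation}\label{pt}
|vg-2G|\le C\omega\frac{v^2}{t^2},\qquad |ZG-gZv+2G|\le C(|x|^\sigma+\omega)\frac{v^2}{t^2}.
\end{equation}
Note that
$$
ZG-gZv=\frac{ZJ}J\,G+J\,ZU\,\big(f(u)-f(U)-f'(U)v\big).
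$$
Where $|v|>U/2$ we have $\omega\ge c$, and $vg$, $G$ and $ZG-gZv$ are all $O(v^2/t^2)$. Where $|v|\le U/2$, Taylor's formula gives the first bound in (\ref{pt}). It reduces the second to
$$
kUf''(U)+2f'(U)=O(t^{\sigma-2}).
$$
This holds because $k(\alpha-1)+2=0$ and $\lambda U^{\beta-1}=O(t^{\sigma-2})$.

Testing (\ref{V}) with $\zeta^2v$ gives $I=\int\zeta^2(A\nabla v\cdot\nabla v+vg)$. Together with (\ref{hardy}) and (\ref{pt}), this proves the assertions about $I$.

Next, $r\partial_r\zeta=-Z\zeta$ and $Z$ is tangent to $\{t=0\}$. Integrating by parts, we obtain
$$
rH'=-2H+\frac4{r^2}\int\zeta\dv(v^2Ax),\qquad rE'=\int\zeta^2\dv(QZ).
$$
The first identity is the formula for $H'$. In the second we insert
$$
ZQ=2A\nabla v\cdot\nabla(Zv)-(2+O(r))A\nabla v\cdot\nabla v+2ZG .
$$
Testing (\ref{V}) with $\zeta^2Zv$ gives $\int\zeta^2(A\nabla v\cdot\nabla(Zv)+gZv)=K$. Therefore
$$
rE'=(n-2+O(r))E+2K+2\int\zeta^2(ZG-gZv+2G),
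$$
and we conclude by (\ref{pt}) and (\ref{hardy}).
\end{pf}

The term $R$ accounts for the layer where the linearization at $U$ is not valid. The next estimate requires no doubling assumption on $v$.

\begin{lem}\label{layer}
Let $\delta=1/(n+k)$. Then $R\le Ch^\delta(E+rE')$.
\end{lem}
\begin{pf}
Since $r\partial_r\zeta^2=4\zeta(1-\zeta)$, we have $\int\zeta Q=E+rE'/4$ and $E'\ge0$. By (\ref{hardy}) it suffices to show that $R\le Ch^\delta\int\zeta v^2/t^2$. Replacing $v$ by $r^{-k}v(rx)$, we may take $r=1$.

For $x\in B_1^+$ let $s=s(x)=1-|x|$ and $O_x=B_{s/2}(x)\cap\{t>0\}$. On $O_x$ the weight $\zeta$ is comparable to $s(x)$. We have
$$
v(x)^2\le Cs^{-n}\int_{O_x}v^2\le Cs^{-n-1}h^2,\qquad
\frac{v(x)^2}{t^2}\le Cs^{-n}\int_{O_x}\frac{v(z)^2}{z_n^2}\,dz .
$$
For $t\ge s/16$ these bounds follow from the local maximum principle, since $z_n\le9t$ on $O_x$. For $t<s/16$ they follow from (\ref{lip}) in the half-ball of radius $s/4$ about $(x',0)$.

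The first bound gives $\omega\le(|v|/t^k)^\delta\le Ch^\delta s^{-\delta(n+1)/2}t^{-k\delta}$. We insert this and the second bound into $R$ and change the order of integration. If $z\in O_x$, then $|x-z|<s(z)$ and $s(x)$ is comparable to $s(z)$. Since $k\delta<1$, the integral of $|t|^{-k\delta}$ over $B_{s(z)}(z)$ is at most $Cs(z)^{n-k\delta}$. Hence
$$
R\le Ch^\delta\int s(z)^{2-\delta(n+1)/2-k\delta}\,\frac{v(z)^2}{z_n^2}\,dz .
$$
The exponent is at least $1$ and $s\le\zeta$, so the lemma follows.
\end{pf}

\begin{prop}\label{finite}
For every $y\in\Gamma'$ the frequency $N(r)$ is bounded as $r\to0$. Consequently $\int_{B_r^+}v^2\ge r^M$ for small $r$, with some $M=M(y)$.
\end{prop}
\begin{pf}
By Lemma \ref{ident} and the Cauchy--Schwarz inequality $I^2\le HK$,
$$
\frac{rN'}N\ge\frac{2I}H\cdot\frac{I-E}E-Cr^\sigma-C\frac RE\ge-Cr^\sigma-C(1+N)\frac RE .
$$
If $N'(r)<0$, then $rE'/E<rH'/H\le C(1+N)$, and Lemma \ref{layer} gives $R/E\le Ch^\delta(1+N)$. So in all cases
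\begin{equation}\label{dN}
rN'\ge-CN\big(r^\sigma+h^\delta(1+N)^2\big).
\end{equation}
Let $N_0=4(k+1)$. Since $rh'/h=I/H-k+O(r)$ and $I\ge E/2$, for small $r$ we have
\begin{equation}\label{dh}
r(h^\delta)'\ge\frac\delta4\,Nh^\delta\qquad\mbox{where }N\ge N_0 .
\end{equation}
By (\ref{dN}) and (\ref{dh}), for large constants $C_1,C_2$ the function
$$
\Phi(r)=\frac{e^{-C_1r^\sigma}}{N(r)}-C_2h(r)^\delta
$$
satisfies $\Phi'\le0$ where $N\ge N_0$. Choose $r_1$ so that $e^{-C_1r^\sigma}\ge\frac12$ and $C_2h^\delta\le1/(4N_0)$ on $(0,r_1]$. On this interval $\Phi<1/(4N_0)$ implies $N>N_0$. Hence $\min\{\Phi,1/(4N_0)\}$ is nonincreasing there.

Suppose that $\Phi\le0$ on all of $(0,r_1]$. Then $N>N_0$ and $Nh^\delta\ge1/(2C_2)$, so $r(h^\delta)'\ge c>0$ by (\ref{dh}). Integration makes $h^\delta$ negative for small $r$, which is absurd.

Thus $\Phi(r_2)>0$ for some $r_2\le r_1$, and $1/N\ge\Phi\ge c>0$ on $(0,r_2]$. Then $rh'/h$ is bounded above, which gives the last assertion.
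\end{pf}

\section{The linearized problem}

Let $\|\cdot\|$ be the norm of $L^2(B_1^+)$. For a function $w$ written in the coordinates at $y\in S'$, put
$$
w_r(x)=r^{1-k}w(rx),\qquad\|w\|_r=\|w_r\|,\qquad\hat w_r=\frac{w_r}{\|w\|_r}.
$$
We also put $\eps(r)=\|v\|_r/r$, and add the subscript $y$ when needed. By Corollary \ref{small}, $\eps_y(r)\to0$ uniformly on $\Gamma'$. The letter $\xi$ denotes a vector of $\R^{n-1}=\{t=0\}$.

\subsection{Approximation by linear solutions}

A {\it linear solution} in $B_\varrho^+$ is a smooth function $\ell$ with
$$\Delta\ell=\kappa\,t^{-2}\ell$$
such that $\ell/t$ is bounded in each smaller half-ball. By interior estimates, $\nabla\ell$ is bounded there as well. Let $\mathcal P_m$ be the space of homogeneous polynomials $p$ of degree $m$ which are even in $t$ and satisfy
$$\Delta_kp:=\Delta p+(2k-2)t^{-1}\partial_tp=0 .$$
The elements of $\Y_m=t^{k-1}\mathcal P_m$ are linear solutions. Expanding in powers of $t$, one sees that $p\in\mathcal P_m$ is determined by $p(x',0)$. We put $Y_0=t^{k-1}/\|t^{k-1}\|$. The unit vectors of $\Y_1$ are $Y_e=c_1(e\cdot x')Y_0$ with $|e|=1$, where $c_1>0$ is a constant.

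\begin{lem}\label{exp}
A linear solution in $B_\varrho^+$ has an expansion $\ell=\sum_{m\ge0}\ell^m$ with $\ell^m\in\Y_m$. It is orthogonal on every half-sphere, so that $\|\ell\|_r^2=\sum\|\ell^m\|^2r^{2m}$ for $r\le\varrho$.
\end{lem}
\begin{pf}
The argument is the usual one for spherical harmonics. The map $p\mapsto\Delta_k((1-|x|^2)p)$ acts on the polynomials of degree at most $d$ which are even in $t$. Integration by parts in $B_1$ with the weight $|t|^{2k-2}$ shows that it is injective, hence onto. So every polynomial even in $t$ agrees on $\partial B_1$ with an element of $\sum\mathcal P_m$. Therefore $\sum\Y_m$ is dense in $L^2$ of the half-sphere.

On the half-sphere, $Y\in\Y_m$ is an eigenfunction of $-\Delta_{\partial B_1}+\kappa t^{-2}$ with eigenvalue $\nu(\nu+n-2)$, where $\nu=k-1+m$. Green's formula has no terms on $\{t=0\}$, since the functions involved are $O(t)$ with bounded gradients. This gives the orthogonality. It also shows that the scalar product of $\ell(r\,\cdot)$ with $Y$ on the half-sphere is a combination of $r^\nu$ and $r^{2-n-\nu}$. The second power is absent because $\ell$ is bounded near $0$.
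\end{pf}

\begin{lem}\label{approx}
For $y\in S'$ and $\rho<1$ there is a linear solution $\ell$ in $B_\rho^+$ with
$$\|\hat v_r-\ell\|_{H^1(B_\rho^+)}\le C_\rho\big(r^\sigma+\eps(r)^{1/(2k)}\big).$$
\end{lem}
\begin{pf}
In $B_\rho^+$ the function $\hat v_r$ is bounded in $H^1$, and $|\hat v_r|\le Ct$ by (\ref{lip}). So $\omega(rx)\le C(\eps t^{1-k})^{1/(2k)}$, and the $L^2$ norm of this function is at most $C\eps^{1/(2k)}$. Let $\mathcal B(w,\varphi)=\int_{B^+_\rho}(\nabla w\cdot\nabla\varphi+\kappa w\varphi/t^2)$. By (\ref{V}) and Hardy's inequality,
$$
|\mathcal B(\hat v_r,\varphi)|\le C\big(r^\sigma+\eps^{1/(2k)}\big)\|\nabla\varphi\|_{L^2}\qquad\mbox{for }\varphi\in H_0^1(B_\rho^+).
$$
The form $\mathcal B$ is bounded and coercive on $H_0^1(B_\rho^+)$. Hence there is $\ell\in\hat v_r+H_0^1(B_\rho^+)$ with $\mathcal B(\ell,\cdot)=0$ which obeys the stated estimate. Since $|\ell|$ is subharmonic and has zero trace on $\{t=0\}$, $\ell/t$ is bounded in smaller half-balls.
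\end{pf}

We call a sequence $(y_i,r_i)$ {\it admissible} if $y_i\in S'$, $r_i\to0$ and $\eps_{y_i}(r_i)\to0$. The last condition is automatic if $y_i\in\Gamma'$.

\begin{lem}\label{comp}
Let $(y_i,r_i)$ be admissible.

{\rm(a)} A subsequence of $\hat v_{y_i,r_i}$ converges in $H^1(B_\rho^+)$, for all $\rho<1$, to a linear solution $\ell$ with $\|\ell\|\le1$.

{\rm(b)} Let $|\xi_i|\le2$, $M_i\ge\|\partial_{\xi_i}u\|_{y_i,r_i}$ and $M_i/r_i\to\infty$. Then a subsequence of $\psi_i=(\partial_{\xi_i}u)_{y_i,r_i}/M_i$ converges in $L^2(B_\rho^+)$, for all $\rho<1$, to a linear solution $\ell$ with $\|\ell\|\le1$.
\end{lem}
\begin{pf}
Part (a) follows from Lemma \ref{approx}, Rellich's theorem and the Caccioppoli inequality for differences of linear solutions.

(b) In $\{u>0\}$ the function $\psi=\partial_\xi u$ satisfies
$$
J^{-1}\dv(A\nabla\psi)=f'(u)\psi+O(|D^2u|+|\nabla u|).
$$
By (\ref{lip}), $r_i^{-k}u(r_ix)\to c_*t^k$ uniformly in each $B_\rho^+$, so these functions are bounded in $W^{2,p}(B_\rho^+)$ for $p<\infty$. The error term in the equation for $\psi_i$ is therefore $O(r_i/M_i)$ in $L^p(B_\rho^+)$.

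Now $f'(u)\ge0$, and $\psi$ is continuous and vanishes on $\{u=0\}$, including $\{t=0\}$. So $|\psi_i|$ is a subsolution in the whole half-ball, up to the same error. Taking $p>n$, we get $|\psi_i|\le C_\rho t$ in $B_\rho^+$. On compact subsets of $B_1^+$ we have $r_i^2f'(u(r_ix))\to\kappa/t^2$, and interior estimates complete the proof.
\end{pf}

\subsection{The sign of the linear solution and the Hopf inequality}

We say that $w$ is {\it almost positive at scale $r$} if $\|w\|_r>0$ and $\|\hat w_r-Y_0\|<1/4$.

\begin{lem}\label{pos}
For $\theta\in[\frac12,1)$ there is $\eps_0>0$ with the following property. Let $y\in S'$, $r\le\eps_0$ and $\eps_y(r)\le\eps_0$. Let either $w=\pm v$, or $w=\partial_\xi u$ with $|\xi|\le2$ and $\|w\|_r>r^\theta$. If $w$ is almost positive at scale $r$, then it is almost positive at scale $r/2$, and $\|w\|_{r/2}\ge2^{-1/2}\|w\|_r$.
\end{lem}
\begin{pf}
Otherwise Lemma \ref{comp} applies to a sequence of counterexamples. The limit satisfies $\|\ell-Y_0\|\le1/4$. By Lemma \ref{exp}, $\ell^0=aY_0$ with $a\ge3/4$, and $\|\ell-\ell^0\|_{1/2}\le1/8$. Hence $\|\ell\|_{1/2}\ge3/4>2^{-1/2}$ and $\|\hat\ell_{1/2}-Y_0\|\le1/6$. This contradicts the convergence in $L^2(B_{1/2}^+)$.
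\end{pf}

The condition $\|w\|_r>r^\theta$ also passes to the scale $r/2$, so the lemma can be iterated as long as $\eps_y\le\eps_0$.

\begin{prop}\label{sign}
Let $(y_i,r_i)$ be admissible. If $v$ is almost positive at $y_i$ at scale $r_i$, then $y_i\in S_+$ for large $i$. If $-v$ is, then $y_i\in S_0$ for large $i$.
\end{prop}
\begin{pf}
We apply Lemma \ref{pos} repeatedly, starting from $r_i$. Each halving of the radius multiplies $\eps$ by a factor between $\sqrt2$ and $C$. We stop at the first radius $s_i$ with $\eps(s_i)>\eps_0$. Then $s_i/r_i\to0$, the function $\pm v$ is almost positive at scale $s_i$, and $\eps(2^js_i)\le C2^{-j/2}$ for $s_i\le2^js_i\le r_i$. A subsequence of $s_i^{-k}u(s_ix)$ thus converges in $C^1_{loc}(\{t\ge0\})$ to a solution $\bar u$ of (\ref{half}). The function $\bar v=\bar u-c_*t^k$ satisfies
\begin{equation}\label{lim}
\pm\int_{B_1^+}\bar vY_0>0,\qquad\|\bar v\|_\varrho\le C\varrho^{1/2}\quad\mbox{for }\varrho\ge1 .
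\end{equation}

We claim that $\psi=\partial_\xi\bar u=\partial_\xi\bar v$ vanishes. The Caccioppoli inequality gives $\|\psi\|_\varrho\le C\varrho^{-1/2}$. Suppose that $\psi\not\equiv0$. Since $\|\bar v\|_\varrho/\varrho\to0$, the proof of Lemma \ref{comp}(b) applies to $\hat\psi_\varrho$ as $\varrho\to\infty$, now with no error term. Every limit has $\|\ell\|_{1/2}\le\|\ell\|\le1$. So $\|\psi\|_{\varrho/2}\le2^{1/4}\|\psi\|_\varrho$ for all large $\varrho$. Then $\|\psi\|_\varrho\le2^{j/4}\|\psi\|_{2^j\varrho}\to0$ as $j\to\infty$, a contradiction.

Thus $\bar u=\bar u(t)$ is convex, and $\bar u'^2=\bar u'(0)^2+2\bar u^{1+\alpha}/(1+\alpha)$. If $\bar u'(0)>0$, then $\bar u\ge c_*t^k$. Otherwise $\bar u=c_*(t-b)_+^k$ with $0\le b\le\infty$. With the plus sign in (\ref{lim}) we must have $\bar u'(0)>0$, so $y_i\in S_+$ for large $i$. With the minus sign we must have $b>0$, so $y_i\in S_0$ by Lemma \ref{growth}(a). The argument applies to every subsequence, which proves the proposition.
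\end{pf}

\begin{cor}\label{trace}
Let $y_i\in\Gamma'$, $r_i\to0$ and $\hat v_{y_i,r_i}\to t^{k-1}p\in\Y_m$ in $L^2(B_1^+)$. Let $z_i=y_i+r_iT_{y_i}\xi_i$, where $\xi_i\to\xi$ and $|\xi|<1$. For large $i$, we have $z_i\in S_+$ if $p(\xi)>0$, and $z_i\in S_0$ if $p(\xi)<0$.
\end{cor}
\begin{pf}
Fix a small $\tau>0$. The sequence $(z_i,\tau r_i)$ is admissible. Since $T_{y_i}^{-1}T_{z_i}\to\mathrm{Id}$, the functions $\hat v_{z_i,\tau r_i}$ converge to the normalization of $t^{k-1}p(\xi+\tau x)$. This is close to $\pm Y_0$ according to the sign of $p(\xi)$, and Proposition \ref{sign} applies.
\end{pf}

\section{The order of contact}

For $y\in\Gamma'$ and large integers $j$ we write $\hat v_{y,j}$ and $\eps_j$ for $\hat v_{y,2^{-j}}$ and $\eps_y(2^{-j})$. The doubling index
$$
D_y(j)=\log_2\frac{\|v\|_{y,2^{-j}}}{\|v\|_{y,2^{-j-1}}}
$$
is continuous in $y$, and
\begin{equation}\label{rec}
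\eps_{j+1}=2^{1-D_y(j)}\eps_j .
\end{equation}

\begin{lem}\label{mono}
For every noninteger $d>0$ there is $j_d$ such that, for $y\in\Gamma'$ and $j\ge j_d$, the inequality $D_y(j)\le d$ implies $D_y(j+1)\le d$. Moreover, $D_y(j)>1/2$ for $j\ge j_{1/2}$.
\end{lem}
\begin{pf}
Otherwise Lemma \ref{comp}(a) gives a linear solution with $\|\ell\|\le1$, $\|\ell\|_{1/2}\ge2^{-d}$ and $\|\ell\|_{1/4}\le2^{-d}\|\ell\|_{1/2}$. By Lemma \ref{exp},
$$\sum_m\|\ell^m\|_{1/2}^2\,(4^{m-d}+4^{d-m}-2)\le0,$$
which is impossible for $\ell\ne0$. If $D_y(j)\le1/2$ for one $j\ge j_{1/2}$, the same holds for all larger $j$. Then $\eps_j\to\infty$ by (\ref{rec}), contrary to Corollary \ref{small}.
\end{pf}

We say that $y$ is {\it $m$-pinched on $[a,b)$}, where $b\le\infty$, if $|D_y(j)-m|\le1/2$ for $a\le j<b$. By Proposition \ref{finite}, $\liminf_jD_y(j)<\infty$. Let $m$ be the least integer such that $D_y(j)\le m+1/2$ for infinitely many $j$. By Lemma \ref{mono}, $m\ge1$ and $y$ is $m$-pinched on some $[a,\infty)$. We call $m$ the {\it order} of $y$.

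\begin{prop}\label{uniq}
For $m\ge1$ and $\eta>0$ there is $L$ with the following property. If $y\in\Gamma'$ is $m$-pinched on $[a,b)$, then there is $Y\in\Y_m$ with $\|Y\|=1$ such that
$$\|\hat v_{y,j}-Y\|_{H^1(B_2^+)}\le\eta\qquad\mbox{for all }j\mbox{ with }a+L\le j\le b-L .$$
\end{prop}
\begin{pf}
Below, $j$ lies in the stated range, which we assume nonempty. The symbol $o(1)$ refers to $L\to\infty$ and is uniform in $y,a,b,j$.

{\it Step 1.} Pinching gives $\|\hat v_{y,j}\|_{2^i}\le2^{im+|i|/2}$ for $|i|\le L$. By Lemma \ref{comp}(a), any sequence of such functions with $L\to\infty$ has a subsequence converging in $H^1_{loc}(\{t\ge0\})$ to a linear solution in the half-space. The limit obeys the same bounds for all $i\in\mathbb Z$, so it lies in $\Y_m$ by Lemma \ref{exp}. Hence $\hat v_{y,j}$ is within $o(1)$, in $H^1(B_2^+)$, of the unit sphere of $\Y_m$. It remains to show that the nearest point moves by $o(1)$ as $j$ varies.

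{\it Step 2.} Let $\Pi$ be the orthogonal projection of $L^2(B_1^+)$ onto $\Y_m$, and let $X_j=2^{jm}\Pi v_{2^{-j}}$. By Step 1, $\|X_j\|$ is comparable to $2^{jm}\|v\|_{2^{-j}}$. For a linear solution, $r^{-m}\Pi\ell_r$ does not depend on $r$. So Lemma \ref{approx} with $r=2^{1-j}$ and $\rho=3/4$, together with pinching, gives
\begin{equation}\label{drift}
\|X_{j+1}-X_j\|\le C\big(2^{-j\sigma}+\eps_j^{1/(2k)}\big)\|X_j\| .
\end{equation}
If $m\ge2$, then $\eps_{j+1}\le2^{-1/2}\eps_j$ by (\ref{rec}). The factors in (\ref{drift}) then have sum $o(1)$, and the proof is complete in this case.

{\it Step 3.} Let $m=1$. Now the factors need not be summable. By Lemma \ref{mono} we may take $b=\infty$, and by Step 1, $\hat v_{y,j}=Y_{e_j}+o(1)$. Let $j_*\le\infty$ be the first $j\ge a+L$ with $\eps_j\ge2^{-j/2}$. The factors in (\ref{drift}) with $j<j_*$ have sum $o(1)$. Hence $e_j=e_{a+L}+o(1)$ for $j\le j_*$.

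For $j\ge j_*$ we have $\eps_j\ge2^{-j/2}$ by (\ref{rec}). By (\ref{U}), $(\partial_\xi u)_r=\eps(r)\,\partial_\xi\hat v_r+O(r)$. Therefore
\begin{equation}\label{der}
(\partial_\xi u)_{2^{-j}}=\eps_j\big(c_1(e_j\cdot\xi)Y_0+o(1)\big)\quad\mbox{in }L^2(B_1^+),\qquad j\ge j_*,\ \ |\xi|\le2 .
\end{equation}
Fix $\eta'>0$ and suppose that $|e_j-e_{j_*}|\ge\eta'$ for some $j>j_*$. Let $\xi$ be the unit vector along $e_{j_*}-e_j$, so that $\xi\cdot e_{j_*}=-\xi\cdot e_j\ge\eta'/2$. For large $L$, (\ref{der}) shows that $\partial_\xi u$ is almost positive at the scale $r=2^{-j_*}$, with $\|\partial_\xi u\|_r>r^{3/4}$. By Lemma \ref{pos} it is almost positive at the scale $2^{-j}$ as well. This contradicts (\ref{der}), since $\xi\cdot e_j\le-\eta'/2$.
\end{pf}

For a unit vector $e\in\R^{n-1}$, let $\pi_e$ be the orthogonal projection of $\R^{n-1}$ onto $e^\perp$.

\begin{cor}\label{cone}
For $m\ge1$ there are $L$, $c\in(0,1)$ and a finite set $\mathcal E$ of unit vectors with the following property. If $y\in\Gamma'$ is $m$-pinched on $[a,b)$, then there is $e\in\mathcal E$ such that, for all $z\in\Gamma'$,
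\begin{itemize}
\item[\rm(a)] $|\pi_e(z-y)|\ge c|z-y|$ whenever $2^{L-b}\le|z-y|\le2^{-L-a}$;
\item[\rm(b)] $D_z(j)>m-1/2$ whenever $a+L\le j\le b-L$ and $|z-y|\le2^{-L-j}$.
\end{itemize}
\end{cor}
\begin{pf}
A nonzero $p\in\mathcal P_m$ does not vanish identically on $\{t=0\}$. By compactness we can choose $c$ and $\mathcal E$ so that, for each unit vector $Y=t^{k-1}p\in\Y_m$ and each $y\in\Gamma'$, some $e\in\mathcal E$ satisfies
$$|p(T_y^{-1}\xi)|\ge c|\xi|^m\qquad\mbox{whenever }|\pi_e\xi|\le c|\xi| .$$
Proposition \ref{uniq} provides $Y$ with $\hat v_{y,j}=Y+o(1)$ for $a+L-2\le j\le b-L$, as $L\to\infty$. We take the corresponding $e$.

If (a) failed along a sequence with $L\to\infty$, we would choose $j$ with $1/4<2^j|z-y|\le1/2$. Corollary \ref{trace} would then give $z\notin\Gamma$ along a subsequence. In the situation of (b), convergence in $L^2(B_2^+)$ gives $D_z(j)=m+o(1)$.
\end{pf}

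\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{lem}\label{cover}
Assume (\ref{nz}). For $m\ge0$ there is $C_m$ with the following property. Let $\max\{j_{1/2},j_{3/2},\dots,j_{m+1/2}\}\le a\le l$. Let $X\subset\Gamma'$ have diameter at most $2^{1-a}$, and let $D_y(a)\le m+1/2$ for all $y\in X$. Then $X$ can be covered by $C_m2^{(l-a)(n-2)}$ balls of radius $2^{-l}$.
\end{lem}
\begin{pf}
We use induction on $m$. For $m=0$ the set $X$ is empty by Lemma \ref{mono}.

Let $m\ge1$. For $y\in X$ let $b(y)$ be the least $b\in[a,l)$ with $D_y(b)\le m-1/2$, and let $b(y)=l$ if there is none. Put $r_y=2^{-b(y)}$. By Lemma \ref{mono}, $y$ is $m$-pinched on $[a,b(y))$. Let $L,c$ be as in Corollary \ref{cone}. After splitting $X$ into boundedly many parts, we may assume that its diameter is at most $2^{-L-a}$ and that all its points have the same vector $e$.

For each $b$ let $N_b$ be a maximal $2^{-b}$-separated subset of $X_b=\{y\in X:b(y)=b\}$. The sets $X_b\cap B_{r_y}(y)$, $y\in N_b$, cover $X_b$. Each of them can be covered by $C(2^lr_y)^{n-2}$ balls of radius $2^{-l}$; this is the induction hypothesis if $b<l$, and is trivial if $b=l$. So it suffices to prove that
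\begin{equation}\label{pack}
\sum_b\sum_{y\in N_b}r_y^{n-2}\le C2^{-a(n-2)} .
\end{equation}

The sets $N_b$ with $b<a+L$ contain boundedly many points in total. To each remaining point $y$ we attach the open ball in $e^\perp$ with center $\pi_ey$ and radius $c2^{-L-1}r_y$. Suppose that the balls of $y$ and $z$ meet and that $r_z\le r_y$. Corollary \ref{cone}(a), applied at $z$, gives
$$|y-z|\le\max\{2^Lr_z,\ 2^{-L}r_y\}.$$
If $b(z)\ge b(y)+2L$, then $|y-z|\le2^{-L-b(y)}$, and Corollary \ref{cone}(b) at $z$ gives $D_y(b(y))>m-1/2$. This is false, because $b(y)<l$. Hence $r_z\ge2^{-2L}r_y$ and $|y-z|\le2^Lr_y$.

By the separation of the sets $N_b$, each ball therefore meets boundedly many others. All the balls lie in one ball of radius $C2^{-a}$ in $e^\perp$, and comparing volumes gives (\ref{pack}). If $n=2$, all the balls coincide with the point $e^\perp$, so their number is bounded.
\end{pf}

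\begin{pf}[Proof of Theorem \ref{T2}]
Let $y_0\in S$. If $v\equiv0$ in the chart, then $\Gamma$ contains a neighborhood of $y_0$ in $S$. Otherwise (\ref{nz}) holds. Suppose that in this case $y_0\in\Gamma$, and let $m$ be its order. By Proposition \ref{uniq} with $b=\infty$, the sequence $\hat v_{y_0,j}$ converges to a unit vector of $\Y_m$. As the limit is homogeneous, $\hat v_{y_0,r}$ converges to it as $r\to0$, and $D_{y_0}(j)\to m$. With (\ref{lip}) this gives (i) at $y_0$.

By continuity, $D_y(a)\le m+1/2$ for one large $a$ and all $y\in\Gamma$ near $y_0$. So Lemma \ref{cover} gives the covering bound of (ii) near $y_0$. If $y_0\notin\Gamma$, this bound is trivial.

Thus every point of $S$ has a neighborhood which either lies in $\Gamma$ or meets $\Gamma$ in a set of finite $\mathcal H^{n-2}$ measure. These two properties are open and exclude each other. Since $S$ is connected and $\Gamma\ne S$, the second holds everywhere, and (\ref{nz}) holds in every chart. This proves (i) and the covering bound.

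By Corollary \ref{cone}(a) with $b=\infty$, the contact points with the same $m$, $a$ and $e$ lie locally on a Lipschitz graph over $e^\perp$. This completes the proof of (ii).

\smallskip
We turn to (iii). Let $y_0$ have order one. By continuity and Lemma \ref{mono}, all $y\in\Gamma$ near $y_0$ are $1$-pinched on the same interval $[a,\infty)$. They have order one, and by Proposition \ref{uniq},
$$\hat v_{y,r}\to Y_{e_y},\qquad\eps_y(r)=r^{o(1)}\qquad\mbox{as }r\to0,$$
uniformly in $y$. In particular $e_y$ is continuous in $y$, and (\ref{der}) holds with $e_y$ in place of $e_j$, uniformly as $j\to\infty$.

Put $P_y=T_y(e_y^\perp)$ and $e=e_{y_0}$. Corollary \ref{trace} gives
\begin{equation}\label{tan}
\dist(z-y,P_y)=o(|z-y|)
\end{equation}
uniformly for $y,z\in\Gamma$ near $y_0$. Consider the cylinder $\{|\pi_ex'|\le\rho,\ |e\cdot x'|\le\rho\}$ in $S$, with $\rho$ small. By the same corollary, its top lies in $S_+$ and its bottom in $S_0$. These sets are open and disjoint, so each segment joining bottom to top in the direction $e$ meets $\Gamma$. By (\ref{tan}) it does so only once. Hence $\Gamma$ is a $C^1$ graph in the cylinder, with tangent planes $P_y$, with $S_+$ above it and $S_0$ below.

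It remains to show that $P_y$ is H\"older continuous. Fix $\theta\in[\frac12,1)$. In the coordinates at $y$, let $w=\partial_\xi u$ with $\xi\perp e_y$ and $|\xi|\le1$. We claim that
\begin{equation}\label{dec}
\|w\|_r\le Cr^\theta .
\end{equation}

First, there is no small dyadic $r$ at which $\|w\|_r>r^\theta$ and one of $\pm w$ is almost positive. These conditions are open, so they would also hold for $\partial_{\xi'}u$ with some $\xi'$ near $\pm\xi$ such that $\xi'\cdot e_y<0$. By Lemma \ref{pos} they would persist at all smaller dyadic scales, contrary to (\ref{der}).

Now put $M(r)=\max\{\|w\|_r,r^\theta\}$ and fix a dyadic $\tau$ with $\tau^{1-\theta}\le1/8$. Then $M(\tau r)\le\tau^\theta M(r)$ for small dyadic $r$, uniformly in $y$ and $\xi$. Otherwise $\|w\|_{\tau r}>\tau^\theta M(r)\ge(\tau r)^\theta$ along a sequence. By Lemma \ref{comp}(b), a subsequence of $w_r/M(r)$ converges to a linear solution with
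$$\|\ell\|_\tau\ge\tau^\theta,\qquad\|\ell-\ell^0\|_\tau\le\tau\le\tfrac18\|\ell\|_\tau .$$
So one of $\pm w$ is eventually almost positive at scale $\tau r$, which we have just excluded. Iteration gives (\ref{dec}).

Finally, let $y,z\in\Gamma$ be near $y_0$, and let $r$ be dyadic with $r/2<|y-z|\le r$. We now take directions in the fixed chart. Write a unit vector $\xi\in P_y$ as $\xi'+bT_ze_z$ with $\xi'\in P_z$. By (\ref{dec}),
$$
\|\partial_\xi u\|_{z,r}\le C\|\partial_\xi u\|_{y,4r}\le Cr^\theta,\qquad\|\partial_{\xi'}u\|_{z,r}\le Cr^\theta .
$$
On the other hand, $\|\partial_{T_ze_z}u\|_{z,r}=r^{o(1)}$ by (\ref{der}). Hence $|b|\le|y-z|^{\theta-o(1)}$. Since $\theta<1$ is arbitrary, (iii) follows.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T1}]
The nonlinearity is sublinear, so $u\in C^1(\overline\Omega)$ by the usual bootstrap. If $\Gamma\ne\partial\Omega$, Theorem \ref{T2}(ii) gives $\mathcal H^{n-2}(\Gamma)<\infty$.

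Let $\Gamma=\partial\Omega$. By the preceding proof, $u=U>0$ in a collar of $\partial\Omega$. Let $O$ be the component of $\{u>0\}$ which contains the collar. Extended by zero, $u$ solves (\ref{P}) in a large ball.

We use Brock's theorem \cite{Br}. It states that if $u$ is a nonnegative weak solution of $\Delta u=f(u)$ in a ball, with $f$ continuous, and $u$ is $C^1$ up to the boundary and vanishes there, then $\{0<u<\max u\}$ consists of critical points of $u$ and of at most countably many open annuli, on each of which $u$ is radial about the center.

So $O$ contains such an annulus. As $u$ is analytic in $O$, its angular derivatives about the center vanish in all of $O$. Hence $O$ is rotation invariant and $u$ is radial in it. If $O=\{r_1<r<r_2\}$ with $r_1\ge0$, then $u'^2/2-F(u)$ vanishes at both ends and has derivative $-(n-1)u'^2/r$, which is impossible. So $O$ is a ball. Since $\partial\Omega\subset\partial O$, we get $\Omega=O$.

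\smallskip
We now construct the example, in Cartesian coordinates. For $L\ge1$ let
$$\varphi_L=1-|x'|^2/L^2-x_n^2,\qquad\Omega_L=\{\varphi_L>0\}.$$
Put $\underline u=\varphi_1+n\varphi_1^2$ in the unit ball $\Omega_1$, and $\underline u=0$ outside. In $\Omega_1$ near its boundary we have $\Delta\underline u\ge1\ge\underline u^\alpha$. Hence, for large $\lambda$, $\underline u$ is a weak subsolution of (\ref{P}) in every $\Omega_L$. Fix such a $\lambda$ and consider
\begin{equation}\label{tr}
\Delta u=f(\max\{u,\underline u\})\quad\mbox{in }\Omega_L,\qquad u=0\quad\mbox{on }\partial\Omega_L .
\end{equation}
Testing with $(\underline u-u)_+$ shows that any solution satisfies $u\ge\underline u$, and so solves (\ref{P}).

The maximum principle gives $u\le\frac\lambda2(\max u)^\beta\varphi_L$. Hence $u\le C\varphi_L$ with $C$ independent of $L$. Within distance $1$ of the point $(L,0,\dots,0)$ we have $\varphi_L\le2/L$. By Lemma \ref{growth}(a), there is $L_1$ such that this point lies in $S_0$ for every solution with $L=L_1$.

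We pull (\ref{tr}) back to $\Omega_1$ and regard it as a fixed point problem in $C^1(\overline\Omega_1)$ for a compact map of sublinear growth. The Leray--Schauder continuation theorem gives a connected set $\mathcal C$ of solutions $(L,u)$ which projects onto $[1,L_1]$. Let $\mathcal C_+$ be the relatively open subset where $u>0$ and $S_+=\partial\Omega_L$. It contains all points of $\mathcal C$ with $L=1$, because $u\ge\underline u$, and none with $L=L_1$. So some $(L,u)\in\mathcal C\setminus\mathcal C_+$ is a limit of points $(L_i,u_i)\in\mathcal C_+$, and $L>1$.

The function $f$ is locally Lipschitz on $(0,\infty)$, and its difference quotients are bounded below. The moving plane argument of \cite{BN} needs only the latter for the maximum principle in sets of small measure, and only the former for the strong maximum principle. So it applies to the positive solutions $u_i$. They depend only on $|x'|$ and $|x_n|$ and are nonincreasing in both, and the same holds for $u$.

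If $u$ had an interior zero, it would therefore vanish on a ball. This contradicts Lemma \ref{growth}(a) for $u_i$. Thus $u>0$, and so $\Gamma\ne\emptyset$. The two poles lie in $S_+$, since $u\ge\underline u$. By rotational symmetry, $\Gamma$ contains an $(n-2)$-dimensional sphere.
\end{pf}

{\bf Remark 6.1.} Points of order one do occur. Let $n=2$, $q=1$, $\lambda=0$, and let $u$ be the bounded solution in the strip $0<t<1$ whose data on $\{t=1\}$ increase continuously from $0$ to $2c_*$. Then $\partial_1u\ge0$, and the limits as $x_1\to\pm\infty$ show that $S_+$ and $S_0$ are both nonempty. At a contact point, $t^{k-1}\partial_1p_y$ is a nonzero, nonnegative element of $\Y_{m-1}$. It is not orthogonal to $Y_0$, so $m=1$. Adding dummy variables gives examples for every $n$.

\section{Appendix A}

The flat solution solves a Cauchy problem of Fuchsian type; compare \cite{KL}. We give a direct proof of its existence. Put $s=k(\beta-\alpha)$ if $\lambda\ne0$, $s=1$ if $\lambda=0$, and $\sigma=\min\{1,s\}$.

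\begin{lem}\label{flat}
There is a function $W(x',t,\tau)$, analytic near the origin and with $W(x',0,0)=0$, such that $U=c_*t^k(1+W(x',t,t^s))$ solves (\ref{eq}) near the origin. In particular, (\ref{U}) holds and $D^2U$ is bounded.
\end{lem}
\begin{pf}
By (\ref{str}), $J^{-1}\dv(A\nabla\cdot)=\partial_t^2+b\,\partial_t+\mathcal D$. Here $\mathcal D$ contains only first and second derivatives in $x'$, and all coefficients are analytic. Let $\Theta=t\partial_t+s\tau\partial_\tau$ and
$$P=(\Theta+k)(\Theta+k-1)-\alpha k(k-1)=(\Theta+1)(\Theta+2k-2).$$
Substituting $U$ and dividing by $c_*t^{k-2}$, we see that it suffices to solve
\begin{equation}\label{fuchs}
\begin{split}
PW={}&k(k-1)\big((1+W)^\alpha-1-\alpha W\big)-\lambda c_*^{\beta-1}\tau(1+W)^\beta\\
&-tb(\Theta+k)(1+W)-t^2\mathcal DW .
\end{split}
\end{equation}
For a series $W=\sum w_{\gamma ij}x'^\gamma t^i\tau^j$ and $0<\eta\le\rho$, put
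$$
\|W\|_*=\sum|w_{\gamma ij}|\binom{|\gamma|+i}{i}^{-1}\rho^{|\gamma|}\eta^{i+j}.
$$
Since $\binom{a+i}i\binom{a'+i'}{i'}\le\binom{a+a'+i+i'}{i+i'}$, the series of finite norm form a Banach algebra. They converge near the origin, because $\binom{a+i}i\le2^{a+i}$. Fix $\rho$ so small that the coefficients of the equation have norms bounded uniformly in $\eta\le\rho$.

We have $\|t\|_*=\|\tau\|_*=\eta$. For $l<n$, the operator $t\partial_l$ multiplies the norm of $x'^\gamma t^i\tau^j$ by at most $(i+1)\eta/\rho$. The operator $P$ multiplies this monomial by
$$(i+sj+1)(i+sj+2k-2)\ge(i+1)(i+2).$$
Hence $P^{-1}$ and $\Theta P^{-1}$ have norm at most $1$, and $t^2\mathcal DP^{-1}$ has norm at most $C\eta$.

Write $W=P^{-1}X$, where $X$ lies in the closed ideal of series vanishing at $t=\tau=0$. On a small ball $\|X\|_*\le\delta_0$, the right-hand side of (\ref{fuchs}) belongs to this ideal. It has norm at most $C(\delta_0^2+\eta)$ and Lipschitz constant at most $C(\delta_0+\eta)$ as a function of $X$. Choosing first $\delta_0$ and then $\eta$ small, we obtain a contraction, and its fixed point solves (\ref{fuchs}).

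Finally, (\ref{fuchs}) determines the coefficients of $t^i\tau^j$ recursively. So $U$ does not depend on the choice of coordinates on $S$.
\end{pf}

\end{document}
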